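# Localization-delocalization transition without a universal index: The random dimer ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random dimer chain is coupled to an arbitrary Anderson chain in such a way that its delocalized state survives. We prove a formula, accurate up to logarithmic factors, for the localization length near the critical energy in terms of the density of states of the second chain. The critical index is 2 when that density is bounded. In an explicit family the index varies continuously and takes every value in $(3/2,2)$. For an explicit binary alloy it does not exist.

---

Independent disorder, however weak, localizes every state of a chain [1,2]. Short-range correlations can defeat this at isolated energies, where the localization length diverges as $\xi\sim|E-E_c|^{-\nu}$. It is natural to ask which values the index $\nu$ can take, and what determines them.

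The standard example is the random dimer model [3], where two site energies differing by $m$ occur in pairs. Sedrakyan [4] obtained its mean Landauer resistance exactly from a $3\times3$ matrix. He found $\nu=2$ for $m<2$, and $\nu=1$ and $1/2$ on the two sides of the critical point for $m=2$. For the true localization length, the inverse Lyapunov exponent, the quadratic law was derived in [5] and proved for polymer chains in [6,7]. Band edges and the threshold $m=2$ are discussed in [8,9]. Further critical energies were found in [10], and a logarithmic law at hyperbolic critical points was proved in [11]. Ladders with correlated disorder were studied in [12]. The perturbation theories for strips [13] and for two coupled chains [14] assume weak disorder in every channel.

The power laws in these works have rational indices, fixed by the algebra of the transfer matrices. They do not cover a critical channel that coexists with a channel localized by strong disorder at the same energy. We solve this case and find that universality is lost. To our knowledge, this gives the first proof of a continuously varying index of the localization length, and of the absence of any index, for bounded disorder with finite-range correlations.

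Let $H_1=\Delta+v$ and $H_2=\Delta+w$, where $(\Delta\psi)_j=\psi_{j+1}+\psi_{j-1}$. The first leg is a dimer chain: $v_{2n}=v_{2n+1}\in\{0,m\}$ are i.i.d. in $n$, both values occur, $0<m<2$ and $m\ne\sqrt2$. On the second leg the $w_j$ are i.i.d., bounded and not constant. The legs are coupled by overlaps $g_j=\pm g$, with $0<g<1$ and independent fair signs. The three sequences are independent, and the Schrödinger equation is

$$H_1\psi=E(\psi+g_\bullet\varphi),\qquad H_2\varphi=E(\varphi+g_\bullet\psi),\tag{1}$$

where $g_\bullet$ is multiplication by $g_j$. This is the eigenvalue problem of the self-adjoint nearest-neighbor ladder $O^{-1/2}(H_1\oplus H_2)O^{-1/2}$, with $O_j=\begin{pmatrix}1&g_j\\ g_j&1\end{pmatrix}$. The dimer state at $E_c=0$ remains extended. Let $\gamma(E)=1/\xi(E)$ be the smallest nonnegative Lyapunov exponent of (1), and let $dN$ be the density of states measure of $H_2$.

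**Theorem.** *There is a constant $C$ such that, for all small $E\neq0$,*

$$\big|\log|E|\big|^{-C}\le\frac{\gamma(E)}{E^2+F(E)}\le\big|\log|E|\big|^{C},\qquad F(E)=\int\frac{E^4\,dN(x)}{(x-E)^2+E^4}.\tag{2}$$

The term $E^2$ is the usual dimer law. The term $F$ counts localized states of the second leg within about $E^2$ of the energy, each of which reflects the wave strongly. No regularity of $N$ is assumed.

Let $\nu_-$ and $\nu_+$ be the lower and upper limits of $\log\gamma(E)/\log|E|$ as $E\to0$ from a given side.

**Corollary.** *Always $1\le\nu_+\le2$. Moreover, on both sides:*

*(a) If $w_j$ has a bounded density, then $\nu_-=\nu_+=2$.*

*(b) Let $w_j=5/2$ with probability $q\in(0,1)$, and otherwise let $w_j$ have density $\frac b2|w-1|^{b-1}$ on $[0,2]$. If $b>1/2$ and $b+\log_2(1/q)<1$, then*
$$\nu_-=\nu_+=1+b+\log_2(1/q).$$

*(c) Let $w_j=5/2$ with probability $q\in(0,1)$ and $w_j=1$ otherwise. Then $\nu_-\le5\log_2(1/q)$. Hence there is no critical index when $q>2^{-1/5}$.*

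The proof uses Furstenberg–Kifer theory [15,16] and the phase expansion of Pastur and Figotin [17], as adapted to polymers in [6]. The rescaling in Lemma 1 follows Derrida and Hilhorst [18], who found non-universal powers for a top Lyapunov exponent. The singularities of $N$ in (b) and (c) come from Halperin's impurity mechanism [19]. The new part is the two-sided control of the smallest exponent through resonances at which perturbation theory fails.

We write $\varepsilon=|E|$ and $\ell=\lceil\log^2\varepsilon\rceil$. Constants $c,C>0$ depend only on the model. The notation $a\lesssim a'$ means $a\le\ell^Ca'$, and $\approx$ means $\lesssim$ in both directions. The symbol $\asymp$ denotes comparability up to constants. A quantity is *negligible* if it is $O(\varepsilon^k)$ for every $k$, and an event is negligible if its probability is.

Group the sites $2n,2n+1$ into cell $n$. Put $x_n=(\psi_{2n},\psi_{2n-1})$, $y_n=(\varphi_{2n},\varphi_{2n-1})$ and $u_n=(x_n,y_n)$. Then $u_{n+1}=M_nu_n$. The $M_n$ are i.i.d. and preserve $\omega(x,x')+\omega(y,y')$, where $\omega$ is the determinant. Their exponents are $\pm\gamma_1$ and $\pm\gamma$. In terms of the cell matrices $A_n,T_n$ of the uncoupled legs,

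$$x_{n+1}=A_nx_n+O(\varepsilon|y_n|+\varepsilon^2|x_n|),\qquad y_{n+1}=T_ny_n+O(\varepsilon|x_n|+\varepsilon^2|y_n|).\tag{3}$$

Fix a unimodular basis of the $x$-plane in which the $m$-dimer at $E=0$ is a rotation, and identify this plane with $\mathbb C$. The angle is $\eta=\pm2k$, where $2\cos k=-m$, so $e^{2i\eta}\neq1$ and $e^{4i\eta}\ne1$. The other dimer is $-I$ at $E=0$. Thus $A_n=R_n+O(\varepsilon)$, where $R_n$ is the rotation by $\eta_n\in\{\pi,\eta\}$.

In the original basis, the $E$-derivative of the second dimer matrix is a quarter turn, which does not commute with the $m$-dimer. The commutator of the two dimer matrices is therefore $EC_0+O(\varepsilon^2)$, with $C_0\neq0$ antilinear.

Put $|u|_*=(\varepsilon^2|x|^2+|y|^2)^{1/2}$, and let dist be the usual distance between lines.

**Lemma 1.** *For small $E$ and any deterministic nonzero $u_0,u_0'$,*

$$\mathbb P\big(|u_n|_*<e^{cn}|u_0|_*\big)\le Ce^{-cn},\qquad \mathbb P\big(\mathrm{dist}(u_n,u_n')>\varepsilon^{-2}e^{-cn}\big)\le Ce^{-cn}.\tag{4}$$

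*The same holds for the uncoupled second leg with the Euclidean norm.*

*Proof.* In the coordinates $(Ex,y)$, the matrix $M_n$ tends as $E\to0$ to a block triangular matrix. Its diagonal blocks are $R_n$ and $T_n|_{E=0}$, and its lower block is linear in $g_{2n},g_{2n+1}$. The limiting exponents are $\gamma_0,0,0,-\gamma_0$. By Furstenberg's theorem $\gamma_0>0$, and every fixed nonzero vector $(0,y)$ grows at rate $\gamma_0$.

By [15], the fixed vectors that grow more slowly than $\gamma_0$ form an invariant subspace $\mathcal V$. If $\mathcal V=0$, the expected logarithmic growth rate converges to $\gamma_0$ uniformly in the initial direction. Now flipping $g_{2n}$ or $g_{2n+1}$ changes the image of a vector by $(0,y')$, where $y'$ is a nonzero vector multiplied by $\psi_{2n}$ or $\psi_{2n+1}$, respectively. Since $\mathcal V\cap\{x=0\}=0$, both amplitudes vanish on $\mathcal V$. Hence $\mathcal V=0$.

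Choose $n_0$ such that over $n_0$ cells every vector has expected logarithmic growth above $\frac34\gamma_0n_0$, while $\mathbb E\log\|\Lambda^2M\|<\frac54\gamma_0n_0$ for the product $M$. Both inequalities persist for small $E$. Azuma's inequality gives the first estimate in (4). It also gives the second, because in the rescaled coordinates the distance is at most $\|\Lambda^2M\||u_0||u_0'|/(|u_n||u'_n|)$. Undoing the rescaling costs at most $\varepsilon^{-2}$. The argument for the second leg alone is the same. ∎

Fix $n$ and $K\ge1$. Outside an event of probability $CK^{-c}$,

$$|u_k|_*\le Ke^{-c(n-k)}|u_n|_*\quad\text{for all }0\le k\le n.\tag{5}$$

For $n-k\le c\log K$ this follows from boundedness of the rescaled matrices and their inverses, and for longer intervals from (4). Also, by (3),

$$|x_n|\le C|x_k|+C\varepsilon\sum_{k\le i<n}|y_i|\qquad(0\le n-k\le1/\varepsilon).\tag{6}$$

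Apply (5) and (6) to the last $\ell$ cells. For any initial vector, the ratio $r_n=|x_n|/|y_n|$ then satisfies

$$\mathbb P(r_n>\varepsilon K)\le CK^{-c}\qquad(n\ge\ell,\ 1\le K\le\varepsilon^{-1/2}).\tag{7}$$

By (4) there is a unique stationary direction $u_n$, and it depends only on the cells before $n$. Unless stated otherwise, $r_n$ refers to this direction. Set

$$\Phi=\varepsilon^2+\mathbb E\min(r_0^4,1).$$

We prove (2) by showing first that $\gamma\approx\Phi$, and then that $\Phi\approx\varepsilon^2+F$.

Both steps use one fact about the second leg. Let $J$ be the quarter turn with $\omega(e,Je)=1$ for unit $e$. For $T=T_{n-1}\cdots T_0$, put $e_n=Te$ and define $\mu_n$ by

$$TJe=\mu_ne_n+Je_n/|e_n|^2 .$$

Then $|\mu_{n+1}-\mu_n|\le C|e_n|^{-2}$. By Lemma 1, $\mu_n$ converges to a limit $\mu_\infty$, in probability uniformly in $e$ and $E$. The vector $Je-\mu_\infty e$ generates the solution decaying at $+\infty$. Every fixed vector grows almost surely, so $\mu_\infty$ has no atoms. Its law is weakly continuous in $(e,E)$. By compactness there is $c_0>0$ such that

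$$\mathbb P\big(|\mu_n|\le1/c_0,\ |\mu_n-t|\ge c_0\big)\ge\tfrac34\tag{8}$$

for all $e$, all real $t$, all small $E$ and all large $n\le\infty$.

We now isolate the small exponent. Let $u^\omega$ be the symplectic complement of $u$. The matrices $M_n$ induce area-preserving maps between the Euclidean planes $u_n^\omega/\mathbb Ru_n$. Normalize $u=(p,e)$ with $|e|=1$, so that $|p|=r$. For $r\le1$, the chart

$$x\mapsto\big(x,\,-\omega(p,x)Je\big)\tag{9}$$

identifies the $x$-plane with the quotient. It preserves area, and it preserves length up to a factor $1+O(r^2)$. For $r\le 1$ we use the orthonormal frame obtained from (9) by polar decomposition. For $r>1$ we use any oriented orthonormal frame depending measurably on the direction of $u$.

The induced maps become bounded matrices $Q_n\in SL(2,\mathbb R)$, and

$$Q_n=A_n+O\big(\min(1,(r_n+\varepsilon)^2)\big).\tag{10}$$

Indeed, by (3) the image of (9) has second component $O(r+\varepsilon)|x|$. Returning it to the chart subtracts a multiple of that size of the image of $u$, whose first component is $O(r+\varepsilon)$. For an uncoupled map $R\oplus T$, the same calculation gives exactly

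$$x\mapsto R\,U_\mu x,\qquad U_\mu x=x+\mu\,\omega(p,x)\,p,\qquad \mu=\frac{\langle TJe,Te\rangle}{|Te|^2}.\tag{11}$$

By Furstenberg's formula, some stationary law on flags (a line inside a Lagrangian plane) realizes $\gamma_1+\gamma$ on the planes [15,16]. Its marginal on lines is the unique stationary law and realizes $\gamma_1$. We thus obtain a stationary angle $\theta_n$ in the quotient, independent of the cells from $n$ on, with

$$L\gamma=\mathbb E\log|Be^{i\theta_0}|,\qquad B=Q_{L-1}\cdots Q_0.\tag{12}$$

We take $L$ to be 1 or a fixed power of $\ell$. Powers of $\ell$ in the estimates below do not depend on this choice, although the required smallness of $E$ may.

Call a cell *exceptional* if $r_n>\varepsilon^{3/4}$. Apply (7) and the Markov property along each residue class modulo $\ell$. A class contains $\ell$ or more exceptional cells of $[0,L)$ with probability at most $(CL\varepsilon^c)^\ell$. Hence, outside a negligible event,

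$$[0,L)\text{ has at most }\ell^2\text{ exceptional cells, and all partial products of }B\text{ have norm}\le e^{C\ell^2}.\tag{13}$$

Write $Bz=\alpha z+\beta\bar z$ and put $\chi(B)=\min(|\beta|^2,1)$.

**Lemma 2.** *Let $\Theta$ be a sum of $\ell^3$ independent copies of $\eta_0$, and let $\kappa$ be any random variable, possibly dependent on $\Theta$. For fixed $\theta$ and fixed $B$ with $\log\|B\|\le C\ell^2$, up to negligible terms,*

$$c\chi(B)-C\ell^2\,\mathbb E\kappa^2\le\mathbb E\log|Be^{i(\theta+\Theta+\kappa)}|\le C\ell^2\big(\chi(B)+\mathbb E\kappa^2\big).$$

*Proof.* With $\zeta=\beta/\alpha$, the function to be averaged is

$$h(t)=-\tfrac12\log(1-|\zeta|^2)+\mathrm{Re}\log(1+\zeta e^{-2it}).$$

Suppose $|\zeta|$ is below a small constant. Expand to second order, and note that $|h'|\le C|\zeta|$ and that $\mathbb Ee^{2i\Theta}$, $\mathbb Ee^{4i\Theta}$ are negligible. The average is $\frac12|\zeta|^2+O(|\zeta|^3+|\zeta|\,\mathbb E|\kappa|)$ up to a negligible term. This gives both bounds.

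For larger $|\zeta|$ the upper bound is trivial. For the lower bound it suffices to find a constant $\kappa_0>0$ with

$$\mathbb E\inf_{|t|\le\kappa_0}h(\theta+\Theta+t)\ge c,$$

since the event $|\kappa|>\kappa_0$ costs at most $C\ell^2\mathbb E\kappa^2$. Modulo $\pi$, the law of $\Theta$ tends to the uniform law on the circle, or on $d\ge3$ equally spaced points.

If $\|B\|$ exceeds a large constant, then $h\ge\log\|B\|-C$ outside one short arc, and $h\ge-\log\|B\|$ inside it. A slightly enlarged arc has probability at most $2/5$, which gives the claim.

In the remaining compact range of $|\zeta|$, the function $h$ is uniformly Lipschitz. Its limiting average is at least

$$-\tfrac12\log(1-|\zeta|^2)+\tfrac1d\log(1-|\zeta|^d)\ge-\tfrac16\log(1-|\zeta|^2),$$

where the second term on the left is absent for the circle. The claim follows for small $\kappa_0$. ∎

To apply the lemma, start a fixed vector $u'$ at time $-\ell^3$, and let $B'$ be its quotient product over $[0,L)$. By (4), outside a negligible event, $u_n$ and $u_n'$ are $e^{-c\ell^3}$-close in direction for all $0\le n\le L$. The quotient maps depend smoothly on the direction. So the factors of $B$ and $B'$ agree to this accuracy, up to rotations of the frames.

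By (13), $\chi(B')-\chi(B)$ is then negligible. So is $\log|B'z|-\log|Bz|$ when $r_0\le1/2$, because the initial frames then agree as well. The event $r_0>1/2$ has probability at most $16\Phi$ and costs at most $C\ell^2\Phi$.

By (10), modulo $\pi$,

$$\theta_0=\theta_{-2\ell^3}+\sum_{n=-2\ell^3}^{-1}\eta_n+\kappa,\qquad\mathbb E\kappa^2\lesssim\Phi .$$

The first $\ell^3$ terms of the sum are independent of the other terms, of $\theta_{-2\ell^3}$ and of $B'$ jointly. Apply Lemma 2 conditionally on those variables. With $V=\mathbb E\chi(B)$, equation (12) gives

$$cV-\ell^{C_1}\Phi\le L\gamma\le\ell^{C_1}(V+\Phi).\tag{14}$$

For $L=1$, (10) gives $V\le C\Phi$, so $\gamma\lesssim\Phi$. The opposite bound follows from (14), with a fixed power $L\ge\ell^{C_1+4}$, once we prove

$$V\ge cL\ell^{-3}\Phi.\tag{15}$$

We first show $V\ge cL\varepsilon^2$. With probability $1-o(1)$ no cell of $[0,L)$ is exceptional, and then $B=A_{L-1}\cdots A_0+O(L\varepsilon^{3/2})$. Group the cells into pairs and condition on the unordered content of each pair. With probability $1-o(1)$, at least $cL$ pairs contain two different dimers, and their orders are independent and fair.

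Since $C_0\ne0$, the coefficient $\beta$ of the product of the $A_n$ is a constant plus a sum of at least $cL$ terms of modulus $\asymp\varepsilon$ with independent signs, up to $O(L^2\varepsilon^2)$. The Paley–Zygmund inequality gives $|\beta|\ge c\varepsilon\sqrt L$ with probability at least $c$. This proves (15) when $\Phi\le2\varepsilon^2$.

Now suppose $\Phi>2\varepsilon^2$. A dyadic decomposition provides a level $\rho$, below any prescribed small constant, with

$$\rho^4\,\mathbb P(r_0\ge\rho)\ge c\Phi/\ell.\tag{16}$$

In particular $\rho>\varepsilon^{3/4}$. Then (7) and (16) give $\rho^2\ge\varepsilon^{1-c}$.

Let $\tau$ be the first $n\ge0$ with $r_n\ge\rho$. Count the cells of $[0,L/2)$ with $r_n\ge\rho$, using stationarity and (13), and subtract the probability that $\tau=0$. This gives

$$\mathbb P(0<\tau<L/2)\ge cL\ell^{-2}\,\mathbb P(r_0\ge\rho).\tag{17}$$

On this event $\rho\le r_\tau\le C\rho$, by (3). We claim that, conditionally on the past at time $\tau$, $\chi(B)\ge c\rho^4$ with probability at least $1/2$. Together with (16) and (17), this proves (15).

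Consider the next $n_1=\lfloor\delta\log(1/\varepsilon)\rfloor$ cells, with $\delta$ a small constant. Their transfer matrix is $R\oplus T+O(\varepsilon^{1-C\delta})$, where $R$ is a rotation. By Lemma 1, $|Te|\ge\varepsilon^{-c\delta}$ with probability $1-o(1)$. Choose $\delta$ so that $\varepsilon^{1-C\delta}=o(\rho^2)$. By (11), the induced map in the charts is then $RU_\mu+o(\rho^2)$, and $r_{\tau+n_1}\le C\rho\varepsilon^{c\delta}$.

Next use (5), with $K=\varepsilon^{-c\delta/4}$, and (6). With probability $1-o(1)$ they give $r_n\le\rho\varepsilon^{c\delta/2}$ for all $\tau+n_1\le n\le L$. By (10), the remaining factors multiply to a rotation plus $o(\rho^2)$. Therefore, when $|\mu|\le1/c_0$,

$$B=(\text{rotation})\cdot\big(U_\mu+o(\rho^2)\big)\,P,$$

where $P\in SL(2,\mathbb R)$ is known at time $\tau$.

Let these matrices act on the hyperbolic plane with origin $o$ and distance $d_{\mathbb H}$. Then $\chi(B)\asymp\min(d_{\mathbb H}(o,Bo)^2,1)$, and

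$$d_{\mathbb H}(o,Bo)=d_{\mathbb H}(U_\mu^{-1}o,Po)+o(\rho^2).$$

As $\mu$ varies, $U_\mu^{-1}o$ moves along a horocycle with speed $\asymp\rho^2$. For small $c'$, the values $|\mu|\le1/c_0$ for which it is within $c'\rho^2$ of $Po$ lie in an interval of length less than $c_0$. This interval is known at time $\tau$, so (8) proves the claim. Note that no bound on $P$ was needed. We have shown that

$$\gamma\approx\Phi.\tag{18}$$

It remains to express $\Phi$ through the density of states. For a solution $\bar y$ of the uncoupled second leg, call $|\bar y_k|/|\bar y_n|$, with $k\le n$, a *drop*.

**Lemma 3.** *Let $u$ solve the ladder equation with $r_0\le\varepsilon\ell$, and let $\bar y$ be the uncoupled solution with $\bar y_0=y_0$. Let $1\le n\le3\ell$, and suppose all drops of $\bar y$ in $[0,n]$ are at most $d\le(\varepsilon\ell^3)^{-1}$. Put $Y=\max_{0\le k\le n}|\bar y_k|$. Then $|y_k-\bar y_k|\le C\ell^{-3}|\bar y_k|$ for $k\le n$, and $|x_n|\le C\varepsilon\ell Y$. Moreover, $|x_n|\ge c\varepsilon Y$ with probability at least $c$ over the signs $g_j$ in these cells.*

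*Proof.* Write $y_k=a_k\bar y_k+t_kJ\bar y_k/|\bar y_k|^2$, with $a_0=1$ and $t_0=0$. As long as $|y_i|\le2|\bar y_i|$, (6) gives $|x_k|\le C\varepsilon\ell\max_{i\le k}|\bar y_i|$. Then (3) gives

$$|t_{k+1}-t_k|\le C\varepsilon^2\ell\,|\bar y_k|\max_{i\le k}|\bar y_i|,\qquad |a_{k+1}-a_k|\le C|t_k||\bar y_k|^{-2}+C\varepsilon^2\ell d.$$

Summing, $|t_k|\le C\varepsilon^2\ell^2d^2|\bar y_k|^2$ and $|a_k-1|\le C\varepsilon^2\ell^3d^2\le C\ell^{-3}$. This closes the induction.

By variation of constants, $x_n$ is the uncoupled evolution of $x_0$ plus $E\sum_jg_j\varphi_jf_j$. The vectors $f_j$ depend only on the first leg, and $|f_j|\asymp1$. Replacing $\varphi_j$ by the uncoupled amplitude $\bar\varphi_j$ makes an error $O(\varepsilon\ell^{-2}Y)$. Since $\sum_j\bar\varphi_j^2\ge cY^2$, the last claim follows from the Paley–Zygmund inequality. ∎

From now on $\bar y$ is the uncoupled solution decaying at $-\infty$, and $D$ is its largest drop in $[-\ell,\ell]$. We claim that

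$$\Phi\approx\varepsilon^2+\mathbb E\min(\varepsilon^4D^4,1).\tag{19}$$

For the upper bound, start the ladder at time $-\ell$ from $(0,\bar y_{-\ell})$. By (4), its direction at time 0 is negligibly far from the stationary one, outside a negligible event. If $D\le(\varepsilon\ell^3)^{-1}$, Lemma 3 gives $r_0\le C\varepsilon\ell D$ up to a negligible term. Otherwise $1\lesssim\varepsilon^4D^4$, and there is nothing to prove.

For the lower bound, fix $2\le d\le c(\varepsilon\ell^3)^{-1}$ and condition on a past with $r_0\le\varepsilon\ell$. By (7), such pasts have probability $1-o(1)$. By Lemma 1, the uncoupled solution started from $y_0$ has lost memory of its initial direction on $[\ell,3\ell]$. It therefore has a drop of at least $d$ in $[0,3\ell]$ with probability at least $\mathbb P(D\ge2d)$, less a negligible amount.

At the first time $n$ when such a drop occurs, all drops so far are at most $Cd$. This time does not depend on the new signs. Lemma 3 gives $r_n\ge c\varepsilon d$ with conditional probability at least $c$. Hence, up to a negligible term,

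$$\mathbb P(D\ge2d)\le C\ell\,\mathbb P(r_0\ge c\varepsilon d).$$

Summing over dyadic $d$ proves (19).

Next we compare $D$ with the Green function $G$ of $H_2$ at the real energy $E$. Let $s$ be the solution decaying at $+\infty$, normalized by $\omega(\bar y_n,s_n)=1$. For $j\le j'$, $G(j,j')$ is, up to sign, the amplitude of $\bar y$ at site $j$ times that of $s$ at site $j'$. In the notation of (8), started at cell $n$,

$$s_n=\frac{J\bar y_n-\mu_\infty\bar y_n}{|\bar y_n|^2},\qquad |s_n|\le C|\bar y_n|\sum_{k\ge n}|\bar y_k|^{-2}.\tag{20}$$

Put $X=\|G\delta_0\|$. By (20), the entries of $G\delta_0$ are bounded by sums of terms $|\bar y_i||\bar y_n|/|\bar y_k|^2$, with $i\le n\le k$ and either $i=0$ or $n=0$. Terms with $k-i\le\ell$ are at most $D^2$. By (4) and (5) for the second leg, outside a negligible event all other terms are at most $e^{-c(k-i)}$. Thus $X\lesssim D^2$, and $G\delta_0$ has negligible norm outside $|j|\le2\ell+2$.

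Conversely, on $\{D\ge d\}$ stop at the first $n\in[-\ell,\ell]$ such that $|\bar y_k|\ge d|\bar y_n|$ for some $k\in[-\ell,n]$. Transporting (20) back to $k$ gives

$$s_k=s_k^0-\mu_\infty\bar y_k/|\bar y_n|^2,$$

with $s_k^0$ known at time $n$. By (8), $|\bar y_k||s_k|\ge cd^2$ with conditional probability at least $3/4$. Then $|G(j,j')|\ge cd^2$ for some $j\in\{2k-1,2k\}$ and $j'\in\{2k,2k+1\}$. So $\mathbb P(D\ge d)\le C\ell\,\mathbb P(X\ge cd^2)$, and (19) becomes

$$\Phi\approx\varepsilon^2+\mathbb E\min(\varepsilon^4X^2,1).\tag{21}$$

Finally, let $\mathcal K=\varepsilon^2(H_2-E-i\varepsilon^2)^{-1}$. Then $\|\mathcal K\|\le1$ and $F=\mathbb E\|\mathcal K\delta_j\|^2$. Since $(H_2-E)G\delta_0=\delta_0$, we have $F\le\mathbb E\min(\varepsilon^4X^2,1)$. For a unit vector $\phi$ supported on a set $\Lambda$, the Jensen and Cauchy–Schwarz inequalities give

$$\frac{\varepsilon^4}{\|(H_2-E)\phi\|^2+\varepsilon^4}\le\|\mathcal K\phi\|^2\le\sum_{j\in\Lambda}\|\mathcal K\delta_j\|^2.\tag{22}$$

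Apply this to $G\delta_0/X$ with its negligible tail removed, noting that $X\ge c$. We obtain $\mathbb E\min(\varepsilon^4X^2,1)\le C\ell F$ up to a negligible term. With (18) and (21), this proves the Theorem. ∎

We turn to the Corollary, which now concerns only the density of states. The term $E^2$ in (2) gives $\nu_+\le2$. The integral of $F$ over $[t,2t]$ or $[-2t,-t]$ is at most $16\pi t^2$. So $F\le16\pi t$ somewhere in each such interval, and $\nu_+\ge1$. In case (a), Wegner's estimate [20] bounds the density of $N$, so $F\le CE^2$ and $\nu=2$.

In cases (b) and (c), call the sites with $w_j=5/2$ *hosts* and the others *impurities*. Put $a=\log_2(1/q)$. For real $x$ near 0, define $z=z(x)\in(0,1)$ by $z+1/z=5/2-x$. Then $z(0)=1/2$. A single impurity with $w=1$ has the bound state $(-1/2)^{|j|}$ at energy 0.

For (b) we prove that, for almost every $x$ near 0,

$$dN/dx\asymp|x|^{a+b-1}.\tag{23}$$

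Inserting (23) into (2) gives $F\asymp\varepsilon^{1+a+b}$, as required.

The restriction of $H_2$ to the host sites is at least $1/2$. Any vector with spectral support in $(-1/4,1/4)$ therefore has a fixed fraction of its norm on the impurities. Taking the trace per site, $dN$ is comparable near 0 to the averaged spectral measure of site 0, given that this site is an impurity.

Let $h_\pm$ be the independent half-line Green functions at sites $\pm1$. They are real at almost every energy, because the Lyapunov exponent of $H_2$ is positive. The spectral measure for the potential value $w_0$ is carried by $\{\Sigma=w_0\}$, where $\Sigma(x)=x+h_++h_-$. Its integral over $w_0\in\mathbb R$ is Lebesgue measure [21]. With $f$ the impurity density, this gives

$$dN/dx\asymp\mathbb Ef(\Sigma(x)).\tag{24}$$

Write $\Sigma-1=\sigma+\delta_++\delta_-$, where $\delta_\pm=h_\pm-z$ and $\sigma=x+2z-1$. Then $|\sigma|\asymp|x|$. The half-line functions obey the recursion $h=1/(w-x-h')$. A host step multiplies $Z=(h-z)/(h-1/z)$ by $z^2$. If $j_\pm$ hosts precede the first impurity, then $Z_\pm=z^{2j_\pm}Z'_\pm$. Here $\mathbb P(j_\pm\ge j)=q^j$, and $Z'_\pm$ is independent of $j_\pm$.

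We claim that, for arcs of the projective line in the chordal metric,

$$\mathbb P(Z'\in\text{an arc of length }t)\le Ct^b.\tag{25}$$

It is enough to prove this for $h$ at an impurity, and for short arcs. If the arc stays a fixed distance from 0, then given $h'$ it confines $w$ to an interval of length $Ct$, which gives (25). If the arc is close to 0, then given $w$ it confines $h'$ to an arc of length $Ct$ near $\infty$. The inverse host map $h\mapsto5/2-x-1/h$ sends this arc into $[3/2,3]$, and it is a contraction of that interval. So at the next impurity we again have an arc of length at most $Ct$ away from 0, and the first case applies.

Division by $z^{2j}$ stretches arcs by at most $z^{-2j}$. On $|Z|\ge c|x|$ it stretches them by at most $C/|x|$. For $t\le1$, put $t'=\max(t,|x|)$ and choose $j_*$ with $4^{-j_*}\asymp t'$. We bound $\mathbb P(|\Sigma-1|<t)$ according to the value of $j=\min(j_+,j_-)$.

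For $j\le j_*$ we have $z^{-2j}\le C4^j$. Apply (25) on the side attaining the minimum. Since $b>a$, these values contribute at most

$$C\sum_{j\le j_*}q^{2j}(4^jt)^b\le Ct'^{\,a}(t/t')^b.$$

The event $j>j_*$ has probability at most $Ct'^{\,a}$, which suffices if $t\ge c|x|$. If $t<c|x|$, one of the $|\delta_\pm|$ must be at least of order $|x|$. Given the other, (25) supplies a further factor $C(t/|x|)^b$. In all cases,

$$\mathbb P(|\Sigma-1|<t)\le Ct'^{\,a}(t/t')^b.$$

Multiply by $t^{b-1}$ and sum over dyadic $t\le1$. Since $2b>1$ and $a+b<1$, the sum is dominated by $t\asymp|x|$. This gives the upper bound in (23).

For the lower bound, take $4^{-j_*}\asymp|x|$ and require $j_\pm\ge j_*$ and $|Z'_\pm|\le C$. By (25), this has probability at least $c|x|^a$. It forces $|\Sigma-1|\le C|x|$, so $f(\Sigma)\ge c|x|^{b-1}$. This proves (b).

For (c), place two impurities at sites $0$ and $j$ in a pure host. The host Green function is $(-z)^{|n|}/(z^{-1}-z)$ and the impurity strength is $-3/2$. The bound states therefore satisfy

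$$z^{-1}-z=\tfrac32\,(1\pm z^j).$$

For large $j$ there is one solution $E_j$ on each side of 0, with $|E_j|\asymp2^{-j}$ and $z=1/2+O(2^{-j})$. Cut the normalized eigenfunction off outside $[-2j,3j]$.

With probability at least $(1-q)^2q^{5j}$, the random potential agrees with this configuration on that interval. The truncated function then satisfies $\|(H_2-E_j)\phi\|\le C4^{-j}\le CE_j^2$. Taking expectations in (22) gives

$$F(E_j)\ge c\,q^{5j}/j\ge c\,|E_j|^{5a}/j .$$

By (2), $\nu_-\le5a$ on both sides. If $q>2^{-1/5}$, then $\nu_-<1\le\nu_+$. ∎

**Conclusions:** For a dimer chain coupled to any bounded Anderson chain as in (1), the true localization length obeys $\xi^{-1}\approx E^2+F(E)$. The index 2 of the single chain persists if the second leg has a bounded density of states. Otherwise the critical behavior can be governed by resonances with localized states. The index can then depend continuously on the impurity concentration and be irrational. For binary disorder it can fail to exist, and the lower index can be arbitrarily close to zero. No characteristic equation with coefficients polynomial in the energy, of the kind used in [4], can reproduce these laws, since its roots have rational orders.

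The proof does not fix the power of the logarithm in (2). It uses the random signs of the overlaps, and it does not cover $m=\sqrt2$ or the threshold $m=2$. Whether indices in $[1,3/2]$ occur in this model is left open.

---

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).

[3] D. H. Dunlap, H.-L. Wu and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990).

[4] T. Sedrakyan, Phys. Rev. B **69**, 085109 (2004).

[5] A. Bovier, J. Phys. A **25**, 1021 (1992).

[6] S. Jitomirskaya, H. Schulz-Baldes and G. Stolz, Commun. Math. Phys. **233**, 27 (2003).

[7] R. Schrader, H. Schulz-Baldes and A. Sedrakyan, arXiv:math-ph/0405019.

[8] C. Sadel and H. Schulz-Baldes, arXiv:math-ph/0702051.

[9] P. L. Krapivsky and J. M. Luck, arXiv:1101.2101.

[10] S. De Bièvre and F. Germinet, arXiv:math-ph/9907006.

[11] J. De Moor, C. Sadel and H. Schulz-Baldes, arXiv:2411.11063.

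[12] T. Sedrakyan and A. Ossipov, Phys. Rev. B **70**, 214206 (2004).

[13] H. Schulz-Baldes, arXiv:math-ph/0405018; R. A. Römer and H. Schulz-Baldes, arXiv:0910.5808.

[14] H.-Y. Xie, V. E. Kravtsov and M. Müller, Phys. Rev. B **86**, 014205 (2012).

[15] H. Furstenberg and Y. Kifer, Israel J. Math. **46**, 12 (1983).

[16] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985).

[17] L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, 1992).

[18] B. Derrida and H. J. Hilhorst, J. Phys. A **16**, 2641 (1983); G. Genovese, G. Giacomin and R. L. Greenblatt, arXiv:1602.03633.

[19] B. I. Halperin, Adv. Chem. Phys. **13**, 123 (1967); B. Simon and M. Taylor, Commun. Math. Phys. **101**, 1 (1985).

[20] F. Wegner, Z. Phys. B **44**, 9 (1981).

[21] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).
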